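\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tg}{\tilde g}
\newcommand{\tchi}{\tilde\chi}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Almost stacked manifolds\\ and finiteness for bounded $g_k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
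We prove that for $n\ge 2k+1$, a family of triangulated closed $n$-manifolds has bounded
$\tg_{k+1}$ if and only if its members are $k$-stacked outside a bounded number of vertices.
We use this to determine, for every $k$, how much connectivity is needed for Kalai's finiteness
problem to have a positive answer. In particular, in each dimension $n\ge5$ only finitely many
simply connected PL manifolds have a triangulation with $g_3\le c$.
\end{abstract}

\maketitle

Lower bounds on the face numbers of a triangulation are best expressed through its $g$-numbers
$g_j=h_j-h_{j-1}$. Barnette's Lower Bound Theorem \cite{Bar} is the inequality $g_2\ge0$. In
1971, McMullen and Walkup \cite{MW} conjectured that an $n$-dimensional simplicial polytope
boundary has $g_{k+1}\ge0$ whenever $n\ge2k+1$, with equality exactly when it bounds a
$k$-stacked ball. Here a triangulated (homology) $d$-manifold is \emph{$k$-stacked} if it has no
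interior faces of dimension $\le d-k-1$. The inequality was proved by Stanley \cite{Sta}, and the
case of equality by Murai and Nevo \cite{MN1}.

For a connected closed $n$-manifold $\Delta$, the right quantity is
\[
\tg_{k+1}=g_{k+1}-\binom{n+2}{k+1}\chi_k,\qquad \chi_k=\beta_k-\beta_{k-1}+\dots\pm\beta_0,
\]
where the $\beta_j$ are the reduced Betti numbers over $\FF_2$. Since the Lefschetz theorem for
spheres became available \cite{Adi,PP,APP,KX}, it is known that $\tg_{k+1}\ge0$ for $n\ge2k+1$
\cite{NS1}. For $n\ge2k+2$, equality holds if and only if $\Delta$ bounds a $k$-stacked homology
manifold \cite{MN2}. Bagchi \cite{Bag} conjectured the same for $n=2k+1$, and proved it for
$k=1$. Adiprasito and Benedetti \cite{AB} gave stackedness a topological meaning: a compact PL
manifold has a $k$-stacked PL triangulation if and only if it can be built from PL handles of
index $\le k$. They deduced that infinitely many homology $n$-spheres have $g_3=0$, for each
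$n\ge5$.

Much less is known once $\tg_{k+1}$ is allowed to be positive. Swartz \cite{Swa08} proved that in
each dimension, a bound on $g_2$ leaves only finitely many PL types. Nevo and Novinsky \cite{NN}
classified the spheres with $g_2=1$, and Novik and Zheng \cite{NZ} have recently classified those
with $g_{k+1}=1$ under restrictions on the missing faces. Our first result covers all values.
Say that $\Delta$ is \emph{$k$-stacked outside} a set of vertices $V_0$ if there is a simplicial
complex $X\supseteq\Delta$ on the same vertices such that, for every vertex $v\notin V_0$, the link
$\lk_Xv$ is a $k$-stacked homology $n$-ball with boundary $\lk_\Delta v$. For $V_0=\emptyset$,
this says that $\Delta$ bounds a $k$-stacked homology manifold.

\begin{mainthm}\label{thm:A}
Let $k\ge1$ and $n\ge2k+1$. There is a function $C$, depending only on $n$ and with $C(0)=0$, such
that every connected closed triangulated $n$-manifold $\Delta$ satisfies the following.
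\begin{compactenum}[\rm (1)]
\item If $\tg_{k+1}(\Delta)\le c$, then $\Delta$ is $k$-stacked outside a set of at most $C(c)$
vertices.
\item If $\Delta$ is $k$-stacked outside a set of at most $c$ vertices, then
$\tg_{k+1}(\Delta)\le C(c)$.
\end{compactenum}
\end{mainthm}

For example, the join of a long cycle with the boundary of a triangle has $g_2=1$, and we may
take for $X$ the join of the cycle with the solid triangle. The case $c=0$, $n=2k+1$ of
Theorem~\ref{thm:A} proves Bagchi's conjecture for triangulated manifolds and coefficients in $\FF_2$.

Our main application is to Kalai's problem \cite[Problem 3.4]{Swa08}, which asks whether Swartz's
theorem extends to the higher $g$-numbers when the homology is bounded. The examples of \cite{AB}
say no, but they are distinguished by their fundamental groups. We find the exact connectivity at
which the answer turns into yes.

\begin{mainthm}\label{thm:B}
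Let $k\ge2$ and $n\ge2k+1$. Consider closed PL $n$-manifolds, up to PL homeomorphism.
\begin{compactenum}[\rm (1)]
\item If $4\nmid k$, then for every $c$ only finitely many $(k-1)$-connected manifolds have a PL
triangulation with $g_{k+1}\le c$. If $4\mid k$, the same holds among those whose rational
Pontryagin class $p_{k/4}$ vanishes, in particular among the $k$-connected ones.
\item If $4\mid k$, then infinitely many $(k-1)$-connected manifolds have the integral homology of
$S^k\times S^{n-k}$ and a PL triangulation with $g_{k+1}=\binom{n+2}{k+1}$.
\item Infinitely many $(k-2)$-connected manifolds have the $\FF_2$-homology of $S^n$ and a PL
triangulation with $g_{k+1}=0$.
\end{compactenum}
\end{mainthm}

So $r$-connected manifolds with bounded Betti numbers and bounded $g_{k+1}$ are always finite in
number \emph{if and only if $r\ge k$, or $r=k-1$ and $4\nmid k$}. For $k=1$ this is Swartz's
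theorem. For $k=2$, the failure at $r=0$ is due to \cite{AB}, and part (1) shows that it
cannot occur without a fundamental group. Parts (2) and (3) are quick applications of \cite{AB};
the work is in part (1), which needs no hypothesis on homology. Some control remains without any
connectivity:

\begin{maincor}\label{cor:C}
Let $k\ge1$ and $n\ge2k+1$. Connected closed orientable PL $n$-manifolds with $\tg_{k+1}\le c$
have bounded simplicial volume. For $n\ge4$, only finitely many of them are hyperbolic.
\end{maincor}

We do not optimize the function $C$. Also, the part of $X$ spanned by $V_0$ may be singular, and
we leave open whether all manifolds with $\tg_{k+1}\le c$ arise from finitely many closed
\emph{manifolds} through cobordisms with handles of index $\le k$.

The main ingredient of Theorem~\ref{thm:A} is an \emph{approximate persistence theorem}: if a
linearly presented module barely changes in its first two steps, then it barely changes in each
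later step, with bounds independent of the number of variables. The exact version of this
principle is classical; compare Gotzmann's theorem \cite{Got} and flat extensions of moment
matrices \cite{CF}. Recovering the filling from a skeleton is an idea of Murai and Nevo
\cite{MN1,MN2}. Summing over vertex links is McMullen's technique, used for closely related
purposes in \cite{Swa08,NZ}.

\section{Proof of Theorem \ref{thm:A}}

Let $K$ be a simplicial complex. We write $K[W]$ for the subcomplex induced on $W$, and $K(j)$ for
the complex of all vertex sets whose subsets of dimension $\le j$ belong to $K$. A \emph{missing
face} is a minimal non-face. Homology spheres and balls are over $\ZZ$ unless a field is named.
For $e\ge\dim K+1$, define the $h$-numbers by
$\sum_{F\in K}s^{|F|}=\sum_jh_js^j(1+s)^{e-j}$. Expanding $s=(1+s)-1$ gives
\begin{equation}\label{eq:DS}
\sum_{F\in K}s^{|F|}=-\sum_{F\in K}\tchi(\lk_KF)(1+s)^{|F|},\qquad
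h_j=(-1)^{j+1}\sum_{F\in K}\tchi(\lk_KF)\binom{e-|F|}{j}.
\end{equation}

We begin with the persistence theorem. A finitely generated graded module over a polynomial ring
is \emph{linearly presented} if it has generators in degree $0$ and relations in degree $1$.

\begin{lemma}\label{lem:persist}
Let $M$ be a linearly presented module over a polynomial ring $T$ over a field $\KK$, and let
$0\ne\omega\in T_1$. Let $\kappa_j$ and $\gamma_j$ be the dimensions of the kernel and cokernel of
$\omega\colon M_j\to M_{j+1}$. If $\kappa_0,\gamma_0,\kappa_1\le c$, then $\kappa_j$ and
$\gamma_j$ are bounded by a function of $j$ and $c$ alone, which vanishes for $c=0$.
\end{lemma}

\begin{proof}
For a subspace $U\subseteq T_1$ with $UM_0=M_1$, let $M^U$ be the $\Sym U$-module with generators
$M_0$ and relations $\ker(U\otimes M_0\to M_1)$. It agrees with $M$ in degrees $0$ and $1$. We have
$M^{T_1}=M$, and for $U\subseteq U'$ there is a natural surjection $M^U\to M^{U'}$.

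Choose such a $U$ with $\omega\in U$ and $\dim U\le c+1$. The quotient $M^U/\omega M^U$ has
dimension $\le c$ in degree $1$, hence $\le c^{j+1}$ in degree $j+1$. So $\gamma_j\le c^{j+1}$.
Moreover $\dim M^U_2\le\dim M_1+c^2$ and $\dim M_2\ge\dim M_1-c$, so the kernel $J$ of
$M^U_2\to M_2$ has dimension $\le c^2+c$.

Fix a linear section $a\mapsto\sum u_i\otimes m_i$ of $U\otimes M_0\to M_1$, and define
\[
\rho\colon T_1\otimes M_1\to M_2^U,\qquad \rho(x\otimes a)=\sum u_i(xm_i).
\]
If $U'$ contains $U$ and $x$, the image of $\rho(x\otimes a)$ in $M_2^{U'}$ is $xa$. So $\rho$ is
onto, and it lifts the multiplication map $T_1\otimes M_1\to M_2$. As $M$ is linearly presented,
the kernel of that map is spanned by the tensors $x\otimes ym-y\otimes xm$. Their images under
$\rho$ therefore span $J$, and each such image dies once $x$ and $y$ are added to $U$. After adding
at most $2(c^2+c)$ forms to $U$, we may thus assume that $M_2^U=M_2$.

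We claim that now $M^U=M$. Every $x\in T_1$ acts on $M_0$ and $M_1$, commuting with $U$. So $x$
sends the defining relations of $M^U$ to zero in $M_2^U=M_2$, and extends to a $\Sym U$-linear
endomorphism of $M^U$ of degree one. These endomorphisms commute, because they do so on the
generators. Hence $M^U$ is a $T$-module satisfying the relations of $M$. This gives an inverse of
$M^U\to M$.

Finally put $S=\Sym U$, $S'=S/(\omega)$ and $K=\ker(\omega\colon M\to M)$. The change-of-rings
spectral sequence for $S\to S'$ yields an exact sequence
\[
\Tor_2^{S'}(M/\omega M,\KK)_{j+1}\longrightarrow(K/UK)_j\longrightarrow\Tor_1^S(M,\KK)_{j+1}.
\]
Let $j\ge2$. The right term vanishes by the claim. The left term is a subquotient of
$\bigwedge^2S'_1\otimes(M/\omega M)_{j-1}$. With $u=\dim U-1\le2c^2+3c$, we get
$\kappa_j\le u\kappa_{j-1}+\binom u2\gamma_{j-2}$.
\end{proof}

Next we recall how a face ring counts simplices. Let $\KK$ be an infinite field, let $\Theta$ be a
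sequence of $e$ generic linear forms, and put $A(K)=\KK[K]/(\Theta)$. For an $e$-face $G$ of $K$,
the forms $\Theta$ have, up to scaling, a unique common zero with support $G$. Evaluation at this
point is a ring homomorphism $\ev_G\colon A(K)\to\KK$. We write $x_G=\prod_{v\in G}x_v$.

\begin{lemma}\label{lem:points}
For $j\le e+1$, the space $A(K)_j$ is spanned by squarefree monomials. Moreover,
$\dim A(K)_{e+1}=f_e(K)$.
\end{lemma}

\begin{proof}
Let a monomial of degree $\le e+1$ be divisible by $x_u^2$. Its support $F$ has at most $e$
elements, so modulo $\Theta$ the variable $x_u$ is a combination of variables outside $F$.
Substituting once enlarges the support. This proves the first claim. For the second, note that
$\ev_G(x_{G'})\ne0$ exactly when $G=G'$.
\end{proof}

If $K$ is a connected closed homology $(e-1)$-manifold and $\KK$ has characteristic $2$, let
$\bar A(K)$ be the quotient of $A(K)$ by its socle in degrees $<e$. This is a Poincar\'e duality
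algebra of top degree $e$ \cite{NS2}, and it equals $A(K)$ for homology spheres. We use the
Lefschetz theorem of \cite{PP,APP,KX} in the following form:
\begin{equation}\label{eq:Lef}
\text{a generic linear form }\omega\text{ is injective on }\bar A(K)_j\text{ for all }j<e/2.
\end{equation}

The next lemma recognizes stacked balls by counting facets. It is a variant of the main result of
\cite{MN1}; the points to note are that $n=2k+1$ is allowed and that the conclusion holds over $\ZZ$.

\begin{lemma}\label{lem:ball}
Let $n\ge2k+1$, and let $S$ be a homology $(n-1)$-sphere with $g_{k+1}(S)=0$. Let $B\supseteq S$
be a complex with the same $k$-skeleton and with $f_n(B)\ge h_k(S)$. Then $B$ is a $k$-stacked
homology $n$-ball with boundary $S$.
\end{lemma}

\begin{proof}
Take $e=n$, and note that $A(B)$ and $A(S)$ agree in degrees $\le k+1$. We first make an
observation valid over every infinite field $\KK$:
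\begin{equation}\label{eq:apolar}
\parbox{0.85\textwidth}{if $[S]=\partial z$ for an $n$-chain $z$ of $B$, then the maps $\ev_G$ with
$z_G\ne0$ have no common kernel on $A(S)_k$.}
\end{equation}
Indeed, an oriented homology $(n-1)$-sphere $\Sigma\subseteq B$ has a degree map
$\deg_\Sigma\colon A(B)_n\to A(\Sigma)_n\cong\KK$. It sends $x_F$ to the coefficient of $F$ in
$[\Sigma]$, divided by the corresponding minor of $\Theta$; see \cite[Sections 2--3]{KX}. By
Lemma~\ref{lem:points}, $\deg_S=\sum z_G\deg_{\partial G}$. Each $\deg_{\partial G}$ is a multiple
of $\ev_G$. So an element $a$ of the common kernel has $\deg_S(ab)=0$ for all $b$, and vanishes by
Poincar\'e duality.

Now suppose that over $\KK$, a generic $\omega\colon A(S)_k\to A(S)_{k+1}$ is bijective. By
Poincar\'e duality, $\omega$ is injective in lower degrees as well. So $A(B)/(\omega)$ has Hilbert
function $(g_0(S),\dots,g_k(S),0,\dots)$ and length $h_k(S)$. Hence $\dim B=n$. The multiplicity
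$f_n(B)$ is at most this length, with equality only in the Cohen--Macaulay case \cite{BH}. Thus $B$
is Cohen--Macaulay over $\KK$, with $f_n(B)=h_k(S)$ and $h$-vector $(g_0(S),\dots,g_k(S),0,\dots)$.

Since $\omega$ is onto from degree $k$ on, and the $h$-vector of $S$ is symmetric, we have
$h_j(S)=h_k(S)$ for $k\le j\le n-k$. Let $b(F)=\dim\tilde H_{n-|F|}(\lk_BF;\KK)$. Then
\begin{equation}\label{eq:b}
\sum_{F\in B}b(F)s^{|F|}=\sum_{j\le k}g_j(S)\,s^{n+1-j}(1+s)^j=\sum_{F\in B\setminus S}s^{|F|}.
\end{equation}
The first equality is \eqref{eq:DS} with $s$ replaced by $-1-s$, and the second comes from
subtracting the face polynomials of $B$ and $S$. In particular, faces outside $S$ have dimension
$\ge n-k$.

As $B$ is Cohen--Macaulay, $[S]=\partial z$ for some $z$. By \eqref{eq:apolar}, $z$ involves at
least $h_k(S)$ facets, hence all of them. So for $F\notin S$, the chain $z$ induces a nonzero top
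cycle in $\lk_BF$, and $b(F)\ge1$. By \eqref{eq:b}, $b(F)=1$ for $F\notin S$ and $b(F)=0$ for
$F\in S$. Therefore $B$ is a $k$-stacked $\KK$-homology ball with boundary $S$.

By \eqref{eq:Lef}, all this applies in characteristic $2$. Then $\tilde H_{n-1}(B;\QQ)=0$, so
$[S]=\partial z$ with rational coefficients. Since $B$ is a strongly connected pseudomanifold with
boundary $S$, these coefficients are $\pm1$. Thus \eqref{eq:apolar} applies over every infinite
field. If $\omega a=0$ with $a\in A(S)_k$, then $\ev_G(a)=0$ for all $G$, so $a=0$. Hence $\omega$
is bijective, and $B$ is a homology ball, in every characteristic.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:A}, part (1)}]
Call a number \emph{small} if its absolute value is bounded by a function of $n$ and $c$ that
vanishes for $c=0$. Let $d=n+1$, let $\KK$ be infinite of characteristic $2$, and let $T$ be the
polynomial ring on the vertices of $\Delta$. Take $d$ generic forms $\Theta$ and a further generic
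form $\omega$. Put $A=A(\Delta)$ and $\bar A=\bar A(\Delta)$, with degree map $\deg\colon A_d\to\KK$.
We need two known facts; both are collected in \cite[Sections 2 and 5]{MN2}.
\begin{compactenum}[(i)]
\item By \cite{Sch,NS2}, the numbers $a=\dim\bar A_{k+1}$ and $a'=\dim A_{k+2}$ are
\[
a=h_{k+1}-\tbinom d{k+1}\chi_k,\qquad a'=h_{k+2}+\tbinom d{k+2}\chi_k.
\]
\item By \cite[Theorem 4.26]{Swa09}, the map $\omega\colon\bar A_{d-k-1}\to A_{d-k}$ is onto. Its
kernel has dimension $\tg_{k+1}$.
\end{compactenum}
Consequently the kernel of $\omega\colon\bar A_{k+1}\to A_{k+2}$ has dimension $\le c$, by (ii) if
$d=2k+2$ and by \eqref{eq:Lef} otherwise.

\smallskip\noindent\emph{Step 1: a linearly presented module.}
Let $M_0=(A_{d-k})^*$ and $M_1=\bar A_{k+1}$. Let a linear form act from $M_0$ to $M_1$ as the
transpose of its action $\bar A_{d-k-1}\to A_{d-k}$. By (ii), $\omega\colon M_0\to M_1$ is
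injective, with cokernel of dimension $\le c$.

This action has a local description. For a vertex or edge $\sigma$, the ring $A(\st\sigma)$ is a
Poincar\'e duality algebra, and multiplication by $x_\sigma$ identifies its top degree with $A_d$.
So for $m\in M_0$ there is a unique $m_\sigma\in A(\st\sigma)_k$ such that
$\deg(x_\sigma m_\sigma b)=m(x_\sigma b)$ for all $b$ of degree $d-k-|\sigma|$. Then
$x_vm=x_vm_v$, and $m_v$ restricts to $m_{uv}$ on the star of any edge $uv$. Hence in $A_{k+2}$,
\begin{equation}\label{eq:commute}
x_u(x_vm)=x_ux_vm_{uv}=x_v(x_um).
\end{equation}
Both sides vanish if $uv$ is a non-edge.

The map $A_k\to M_0$, $p\mapsto\deg(p\,\cdot\,)$, is compatible with multiplication into $M_1$. In
particular $T_1M_0=M_1$. Let $M$ be the $T$-module with generators $M_0$ and relations
$\ker(T_1\otimes M_0\to M_1)$. By \eqref{eq:commute} there is a surjection $M_2\to A_{k+2}$; call
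its kernel $J$. The kernel of $\omega\colon M_1\to M_2$ has dimension $\le c$, so
Lemma~\ref{lem:persist} applies:
\begin{equation}\label{eq:flat}
\dim M_j-a\ \text{ is small for }\ 0\le j\le d+1-k.
\end{equation}
Since $a-c\le a'\le\dim M_2$, the numbers $a'-a$ and $\dim J$ are small too.

The ideal defining $A(\Delta(k))$ is generated in degrees $\le k+1$. So the truncation
$A(\Delta(k))_{\ge k}$, shifted by $k$, is linearly presented. Its first two components are $A_k$
and $A_{k+1}$. We obtain a $T$-linear map
\[
A(\Delta(k))_{\ge k}\to M,\qquad p\mapsto[p],
\]
which is onto in the positive degrees of $M$. The space $J$ is spanned by the classes $[x_F]$,
where $F$ ranges over the missing $(k+1)$-faces of $\Delta$.

\smallskip\noindent\emph{Step 2: missing faces.}
Let $\cM$ be the set of missing $(k+1)$-faces whose boundary lies in some vertex star. We claim
that $|\cM|$ is small.

Let $F\in\cM$, with $\partial F\subseteq\st w$, and put $K=\st w\cup\{F\}$. The rings $A(K)$ and
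$A(\st w)$ agree in degrees $\le k+1$. Restriction gives a map $M_1\to A(K)_{k+1}$, because
$A(\st w)$ has no socle in degree $k+1$. Together with $m\mapsto m_w$, it commutes with
multiplication by each $x_u$: for $u$ adjacent to $w$, both $x_um_u$ and $x_um_w$ equal
$x_um_{uw}$ on $\st w$, and the other cases are trivial. So these maps extend to a $T$-linear map
$M\to A(K)$, which sends $[p]$ to the restriction of $p$. It kills $[x_{F'}]$ for all missing
$(k+1)$-faces $F'\ne F$. It does not kill $[x_F]$, since $\Theta$ is a regular sequence on
$\KK[\st w]=\KK[K]/(x_F)$. Hence the classes $[x_F]$, $F\in\cM$, are independent, and
$|\cM|\le\dim J$.

Let $J'\subseteq J$ be spanned by the classes of the missing $(k+1)$-faces outside $\cM$. Choose
such faces $F_1,\dots,F_r$ whose classes form a basis of $J'$. Let $U$ be spanned by the variables
occurring in the $F_i$ or in members of $\cM$; its dimension is small. We claim that
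$T_1J'\subseteq UJ'$.

Let $x_w\notin U$. If $F_i\cup w\notin\Delta(k)$, then $x_w[x_{F_i}]=0$. Otherwise, since
$\partial F_i\not\subseteq\st w$, there is $u\in F_i$ such that $F'=(F_i\setminus u)\cup w$ is not a
face of $\Delta$. This $F'$ is a missing $(k+1)$-face. It contains $w$, so it is not in $\cM$. Thus
$x_w[x_{F_i}]=x_u[x_{F'}]\in UJ'$, as claimed.

It follows that the submodule $TJ'=(\Sym U)J'$ has small dimension in degree $d+1-k$. Now define
\[
X=(\Delta\cup\cM)(k+1).
\]
The map $p\mapsto[p]$ induces a surjection from $A(X)_{d+1}$ onto $(M/TJ')_{d+1-k}$. By
Lemma~\ref{lem:points} and \eqref{eq:flat},
\begin{equation}\label{eq:many}
f_d(X)\ge a-(\text{a small number}).
\end{equation}

\smallskip\noindent\emph{Step 3: counting.}
Write $S_v=\lk_\Delta v$ and $B_v=\lk_Xv$. McMullen's formula
$\sum_vh_j(S_v)=(j+1)h_{j+1}+(d-j)h_j$, combined with (i), gives
\begin{equation}\label{eq:sums}
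\sum_vh_k(S_v)=(d+1)a-(d-k)\tg_{k+1},\qquad
\sum_vg_{k+1}(S_v)=(k+2)(a'-a)+(d-k)\tg_{k+1}.
\end{equation}
The complex $B_v$ contains $S_v$ and has the same $(k-1)$-skeleton. It has one extra $k$-face for
each member of $\cM$ containing $v$. Let $\delta_v$ be the number of these extra faces, plus
$g_{k+1}(S_v)$. By \eqref{eq:Lef}, $g_{k+1}(S_v)\ge0$, and by \eqref{eq:sums} the sum of the
$\delta_v$ is small.

Let $R$ be the quotient of $\KK[B_v]$ by $n$ generic forms. Then $\dim R_k=h_k(S_v)$, and by
\eqref{eq:Lef} the cokernel of $\omega\colon R_k\to R_{k+1}$ has dimension $\le\delta_v$. As in
Lemma~\ref{lem:persist}, the cokernel $j$ steps later has dimension $\le\delta_v^{j+1}$. So
Lemma~\ref{lem:points} gives
\begin{equation}\label{eq:few}
f_n(B_v)=\dim R_{n+1}\le h_k(S_v)+\delta_v+\delta_v^2+\dots+\delta_v^{n+1-k}.
\end{equation}
On the other hand $\sum_vf_n(B_v)=(d+1)f_d(X)$. By \eqref{eq:many} and \eqref{eq:sums}, the sum
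$\sum_v\big(h_k(S_v)-f_n(B_v)\big)$ is at most a small number. By \eqref{eq:few}, its negative terms
have small total. Therefore the set
\[
V_0=\{v:\ \delta_v>0\ \text{ or }\ f_n(B_v)<h_k(S_v)\}
\]
has small cardinality. For $v\notin V_0$, Lemma~\ref{lem:ball} shows that $B_v$ is a $k$-stacked
homology ball with boundary $S_v$.
\end{proof}

For the converse, and for the next section, we need the topology of $X$. Let $\Delta$ be
$k$-stacked outside $V_0$, and let $V_1$ be the set of the remaining vertices. Discard from $X$ all
faces that lie neither in $\Delta$ nor in the star of a vertex of $V_1$. Then
\begin{equation}\label{eq:dims}
\text{faces of }X\setminus\Delta\text{ have dimension }\ge n-k,\text{ and }\ge n-k+1
\text{ if they meet }V_1.
\end{equation}
We call $Z=X[V_0]$ the \emph{core}. Let $\eta\colon X\to[0,1]$ be the simplicial map sending $V_0$
to $0$ and $V_1$ to $1$, and put $E=\eta^{-1}(1/2)$. For a nonempty face $\sigma$ of $Z$, put
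$K_\sigma=(\lk_X\sigma)[V_1]$ and $K'_\sigma=(\lk_\Delta\sigma)[V_1]$; the latter is empty if
$\sigma\notin\Delta$.

\begin{lemma}\label{lem:core}
In this situation, with $n\ge2k+1$, the following hold.
\begin{compactenum}[\rm (1)]
\item The pair $(X,\Delta)$ is $(n-k)$-connected.
\item $H_j(X[W],X[W\cap V_0])=0$ for all $j>k$, all vertex sets $W$, and all coefficient fields.
In particular, $H_j(X,Z;\ZZ)$ is zero for $j>k$ and free for $j=k$.
\item The rational Betti numbers of $K_\sigma$ and $K'_\sigma$ are bounded in terms of $n$ and $|V_0|$.
\end{compactenum}
\end{lemma}

\begin{proof}
(1) Let $F$ be an $(n-k)$-face of $X\setminus\Delta$. Then $F\subseteq V_0$, and $F\cup v\in X$ for
some $v\in V_1$. By \eqref{eq:dims}, all other facets of $F\cup v$ lie in $\Delta$. Adding one such
simplex to $\Delta$ for each $F$, we get a subcomplex that collapses to $\Delta$ and contains the
$(n-k)$-skeleton of $X$.

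(2) For $v\in V_1$, the ball $B_v=\lk_Xv$ is Cohen--Macaulay, and $h_j(B_v)=0$ for $j>k$ by
\eqref{eq:DS}. So its face ring has regularity $\le k$. By Hochster's formula \cite{BH}, its induced
subcomplexes have no reduced homology in degrees $\ge k$. Now add the vertices of $W\cap V_1$ one at
a time: each step cones off such a subcomplex.

(3) For $K'_\sigma$, this is Alexander duality in the homology sphere $\lk_\Delta\sigma$.
Put $E_\sigma=E\cap X[\sigma\cup V_1]$. The space $X[\sigma\cup V_1]$ is the double mapping cylinder
of the projections from $E_\sigma$ to the simplex $\sigma$ and to $X[V_1]$. By (2), neither
$X[\sigma\cup V_1]$ nor $X[V_1]$ has homology above degree $k$. By Mayer--Vietoris, the same holds
for $E_\sigma$. By \eqref{eq:dims}, the cells of $E_\sigma$ outside $\Delta$ have dimension
$\ge n-k>k$. So $H_j(E_\sigma\cap\Delta)\to H_j(E_\sigma)$ is onto for all $j$.

The space $E_\sigma$ is partitioned into the locally closed pieces $\rho^\circ\times K_\rho$, for
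$\emptyset\ne\rho\subseteq\sigma$. Likewise, $E_\sigma\cap\Delta$ is partitioned into the pieces
$\rho^\circ\times K'_\rho$. We use the exact sequences of compactly supported cohomology. They bound
the Betti numbers of $E_\sigma\cap\Delta$, hence those of $E_\sigma$. By induction on $\dim\sigma$,
they then bound the Betti numbers of the open piece $\sigma^\circ\times K_\sigma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:A}, part (2)}]
As $X$ and $\Delta$ have the same $k$-skeleton, $g_{k+1}(\Delta)$ is the number $h_{k+1}$ of $X$
computed with $e=n+2$. Apply \eqref{eq:DS}. A face meeting $V_1$ contributes nothing: either it
lies in $\Delta$ and has acyclic link in $X$, or it has at least $n-k+2$ vertices. So
\[
g_{k+1}(\Delta)=(-1)^k\sum_{\sigma\in Z}\tchi(\lk_X\sigma)\binom{n+2-|\sigma|}{k+1}.
\]
For $\sigma\ne\emptyset$, the number $\tchi(\lk_X\sigma)$ is a signed sum of the $\tchi(K_\rho)$ with
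$\sigma\subseteq\rho\in Z$. It is bounded by Lemma~\ref{lem:core}(3). For $\sigma=\emptyset$, note that
by Lemma~\ref{lem:core} the homology of $X$ is that of $\Delta$ in degrees $\le k$, and that of $Z$
in degrees $>k$. So $(-1)^k\tchi(X)-\chi_k(\Delta)$ is bounded too. If $V_0=\emptyset$, all these
error terms vanish.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}

The core ranges over finitely many complexes, but the way it sits inside $X$ does not. We first show
that it controls the characteristic classes all the same.

Recall Thom's construction \cite[\S20]{MS}. A closed oriented polyhedral rational homology
$n$-manifold $N$ has a class $\ell(N)\in\bigoplus_iH_{n-4i}(N;\QQ)$ with the following property. Let
$m$ be large, let $f\colon N\times S^m\to S^{m+n-4i}$ be PL, and let $u$ generate the top cohomology
of the target. Then $\langle f^*u,\ell(N)\times[S^m]\rangle$ is the signature of $f^{-1}(y)$, for
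almost all $y$. The top component of $\ell(N)$ is $[N]$. Its image under a map $N\to X$ depends only
on the bordism class of that map. For PL manifolds, $\ell(N)$ is Poincar\'e dual to Hirzebruch's class
$\sum L_i(N)$, which determines the rational Pontryagin classes.

\begin{lemma}\label{lem:L}
For each finite complex $Z$ and each $n$ there is a finite set $\Lambda\subset H_*(Z;\QQ)$ with the
following property. If $\Delta$ is an oriented PL $n$-manifold as in Lemma~\ref{lem:core}, with core
$Z$, then the image of $\ell(\Delta)$ in $H_*(X;\QQ)$ is the image of an element of $\Lambda$.
\end{lemma}

\begin{proof}
The space $X\setminus Z$ is a homology manifold with boundary $\Delta\setminus Z$. It is covered by
the open stars of the vertices in $V_1$, each of which has a unique orientation compatible with
$\Delta$. These orientations agree, since any two of the stars intersect in a connected set that is
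empty or meets $\Delta$. Moreover, $\eta$ is a product over $(0,1)$. Hence
\[
N=E\cup\big(\Delta\cap\eta^{-1}[0,1/2]\big)
\]
is a closed oriented homology manifold. Gluing $\eta^{-1}[1/2,1]$ to one end of $\Delta\times[0,1]$
gives a bordism over $X$ between $\Delta$ and $N$.

Let $\varphi$ be the simplicial map from $X$ to the cone over $Z$ that sends $V_1$ to the apex. It
maps $N$ into the half $Z^+\cong Z\times[0,1/2]$ of the cone adjacent to $Z$. The composite
$N\to Z^+\to Z\subseteq X$ is homotopic to the inclusion. So it suffices to confine
$\varphi_*\ell(N)\in H_*(Z^+;\QQ)$ to a finite set. Over each open cell of $Z^+$, the map
$\varphi|_N$ is a product. Its fibre is empty, a point, some $K'_\sigma$, or some $K_\sigma$. By
Lemma~\ref{lem:core}(3), the fibres have bounded Betti numbers.

Fix $i$ and a large $m$. By Serre's theorem on stable cohomotopy, there are finitely many PL maps
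$f\colon Z^+\times S^m\to S^{m+n-4i}$ whose classes $f^*u$ span $H^{m+n-4i}(Z^+\times S^m;\QQ)$. Fix
them once and for all. Each $f^{-1}(y)$ is a union of boundedly many open convex cells, each lying
over a single open cell of $Z^+$. So its preimage in $N\times S^m$ has bounded Betti numbers, and
hence bounded signature. Thus the numbers $\langle f^*u,\varphi_*\ell(N)\times[S^m]\rangle$ are
bounded integers. As $i$ varies, they determine $\varphi_*\ell(N)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:C}}]
By Theorem~\ref{thm:A} and Lemma~\ref{lem:L}, the image of $[\Delta]$ in $X$ comes from one of
finitely many classes on finitely many complexes. So its $\ell^1$-seminorm is bounded. The inclusion
$\Delta\subseteq X$ is an isomorphism on $\pi_1$, so it preserves this seminorm by Gromov's mapping
theorem \cite{Gro}. For hyperbolic manifolds, simplicial volume is proportional to volume
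\cite{Gro}, and in each dimension $n\ge4$ only finitely many have volume below a given bound
\cite{Wan}.
\end{proof}

Next, connectivity allows us to recover the homotopy type of $X$ from the core.

\begin{lemma}\label{lem:homotopy}
Fix $k\ge2$, $b\ge0$ and a nonempty finite complex $Z$. Consider the finite $(k-1)$-connected
complexes $X\supseteq Z$ such that $H_k(X;\ZZ)$ has rank $\le b$, and $H_j(X,Z;\ZZ)$ is zero for
$j>k$ and free for $j=k$. They fall into finitely many homotopy types relative to $Z$.
\end{lemma}

\begin{proof}
Homology is integral here. Write $H_k(X)=H_k(Z)\oplus\ZZ^r$, and fix $r\le b$. Let $Z'$ be $Z$ with a
cone attached over its $(k-1)$-skeleton. It is $(k-1)$-connected, and the inclusion of $Z$ extends to
a map $f\colon Z'\to X$. This map is an isomorphism on $H_j$ for $j>k$, as both groups equal $H_j(Z)$.

The group $H_k(Z)$ injects into $H_k(Z')$, and the quotient $Q$ is a subgroup of the free group
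$C_k(Z',Z)$ of cellular chains. The homomorphisms $H_k(Z')\to H_k(Z)\oplus\ZZ^r$ that extend the
inclusion of $H_k(Z)$ form a coset of $\Hom(Q,H_k(Z)\oplus\ZZ^r)$. We may alter $f$ on the $k$-cells
of the cone by arbitrary elements of $\pi_k(X)=H_k(X)$. This changes $f_*$ by any homomorphism on $Q$
that extends to $C_k(Z',Z)$, and these form a subgroup of finite index. So we may assume that $f_*$
belongs to a finite list depending only on $Z$ and $r$.

Wedge $r$ copies of $S^k$ to $Z'$, and map them to the basis of $\ZZ^r$. The resulting map to $X$ is
onto on $H_k$. Its kernel is determined by $f_*$ and isomorphic to $Q$, hence free. Attach
$(k+1)$-cells along a basis of this kernel. We get a complex $Y\supseteq Z$ from a finite list, and
the map extends to a homology isomorphism $Y\to X$. Both spaces are simply connected, so it is a
homotopy equivalence.
\end{proof}

The last lemma is a PL finiteness statement in the spirit of Sullivan \cite{Sul} and
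Kreck--Triantafillou \cite{KT}; the proof follows Kreck's approach to surgery \cite{Kre}. We use
three standard facts \cite{MM,Wal}.
\begin{compactenum}[(a)]
\item $BSPL$ is a simply connected H-space of finite type, whose rational cohomology is the
polynomial ring on the Pontryagin classes.
\item Let $\cB$ be a simply connected space of finite type with a stable PL bundle. The bordism group
$\Omega_n(\cB)$ of normal maps is finitely generated, and the map $\Omega_n(\cB)\to H_n(\cB;\QQ)$ has
finite kernel. By surgery in its interior, any $(n+1)$-dimensional bordism can be made
$\lceil n/2\rceil$-connected over $\cB$.
\item (Browder--Novikov--Sullivan.) Given a simply connected closed PL manifold of dimension $\ge5$,
only finitely many PL manifolds admit a homotopy equivalence to it that preserves the rational
Pontryagin classes.
\end{compactenum}

\begin{lemma}\label{lem:surgery}
Let $n\ge5$ and $q=\lfloor n/2\rfloor+1$. Fix a simply connected finite complex $Y$, a class
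$\ell\in H_*(Y;\QQ)$, and classes $\lambda_i\in H^{4i}(Y;\QQ)$ for $0<4i<q$. Up to PL homeomorphism,
only finitely many closed oriented PL $n$-manifolds $N$ admit a $q$-connected map $\psi\colon N\to Y$
with $\psi_*\ell(N)=\ell$ and $\psi^*\lambda_i=L_i(N)$ for all $0<4i<q$.
\end{lemma}

\begin{proof}
Let $BSPL\to P$ be the Postnikov section that retains the homotopy groups in degrees $<q$. As $\psi$ is
$q$-connected, the map $N\to P$ given by the normal bundle factors through some $\nu\colon Y\to P$.
By (a), the classes $\lambda_i$ leave only finitely many possibilities for $\nu$. Fix one, and let
$\cB$ be the homotopy pullback of $Y\to P\leftarrow BSPL$. The projection $\cB\to Y$ is
$q$-connected, and $\psi$ lifts to a normal map $N\to\cB$.

By Leray--Hirsch, $H^*(\cB;\QQ)$ is generated as an algebra over $H^*(Y;\QQ)$ by the classes $L_i$
with $4i\ge q$. Since $2q>n$, the space $H^n(\cB;\QQ)$ is spanned by classes $y$ and $yL_i$ with
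$y\in H^*(Y;\QQ)$. Their values on $[N]$ are determined by $\ell$. By (b), our manifolds lie in
finitely many classes of $\Omega_n(\cB)$.

Let $(N_0,\psi_0)$ and $(N_1,\psi_1)$ lie in the same class. By (b), there is a bordism $W$ between
them whose map to $Y$ is $\lceil n/2\rceil$-connected. Then $H_j(W,N_1)=0$ for $j<\lceil n/2\rceil$.
By duality, $H^j(W,N_0)=0$ for $j>q$, with any coefficients. Since $\pi_j(Y,N_0)=0$ for $j\le q$,
obstruction theory lifts $W\to Y$, up to homotopy, to a retraction $W\to N_0$.

Its restriction $h\colon N_1\to N_0$ has degree one, and $\psi_0h\simeq\psi_1$. So $h$ is an
isomorphism on homology and cohomology in degrees $<q$. By Poincar\'e duality, it is a homotopy
equivalence. It preserves $L_i$ for $4i<q$, because these classes come from $\lambda_i$. It also
preserves $L_i$ for $4i\ge q$, because $\psi_{0*}h_*\ell(N_1)=\psi_{0*}\ell(N_0)$ and $\psi_{0*}$ is
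injective in degree $n-4i<q$. We conclude by (c).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:B}}]
(1) Let $\Delta$ be a $(k-1)$-connected PL triangulation with $g_{k+1}\le c$, and orient it. Then
\[
0\le\tg_{k+1}=g_{k+1}-\binom{n+2}{k+1}\beta_k,
\]
so both $\tg_{k+1}$ and $\beta_k$ are at most $c$. By Theorem~\ref{thm:A}, $\Delta$ is $k$-stacked
outside a bounded set $V_0$, which we may take to be nonempty. So there are finitely many possible
cores $Z$.

By Lemma~\ref{lem:core}, $X$ is $(k-1)$-connected and satisfies the hypotheses of
Lemma~\ref{lem:homotopy}. Hence there is an $(n-k)$-connected map $\psi\colon\Delta\to Y$, where $Y$
belongs to a finite list of simply connected finite complexes. By Lemma~\ref{lem:L}, the class
$\psi_*\ell(\Delta)$ also belongs to a finite list. Note that $n-k\ge q=\lfloor n/2\rfloor+1$.

For $0<4i<q$, there is a unique $\lambda_i\in H^{4i}(Y;\QQ)$ with $\psi^*\lambda_i=L_i(\Delta)$. If
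$4i<k$, then $\lambda_i=0$ by connectivity. If $4i=k$, then $\lambda_i=0$ by the assumption on
$p_{k/4}$. If $4i>k$, then $\psi$ is an isomorphism on $H_{n-4i}$. By Poincar\'e duality, cap product
with $\psi_*[\Delta]$ is then injective on $H^{4i}(Y;\QQ)$, so $\lambda_i$ is determined by
$\psi_*\ell(\Delta)$. Lemma~\ref{lem:surgery} now finishes the proof of (1).

For the other two parts, let $X$ be a compact PL $(n+1)$-manifold built from handles of index $\le k$.
By \cite{AB}, it has a $k$-stacked PL triangulation. By Theorem~\ref{thm:A}(2) with $c=0$, its
boundary, if connected, has $g_{k+1}=\binom{n+2}{k+1}\chi_k$.

(2) Let $X$ be a linear $D^{n+1-k}$-bundle over $S^k$. It consists of a $0$-handle and a $k$-handle.
Since $n-k>k$, its boundary is $(k-1)$-connected and has the homology of $S^k\times S^{n-k}$, so
$\chi_k=1$. The bundles are classified by $\pi_k(BSO)=\ZZ$. The absolute value of
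$p_{k/4}(\partial X)$ on a generator of $H_k(\partial X;\ZZ)$ is a PL invariant, and it takes
infinitely many values.

(3) For an odd number $p\ge3$, let $X$ be a regular neighborhood in $\mathbb R^{n+1}$ of a
$k$-dimensional Moore complex $S^{k-1}\cup_pe^k$. It has a decomposition into handles of index
$\le k$, and it is $\FF_2$-acyclic. So $\partial X$ has the $\FF_2$-homology of a sphere, and
$g_{k+1}=0$. The pair $(X,\partial X)$ is $(n-k)$-connected. Hence $\partial X$ is $(k-2)$-connected,
with $H_{k-1}(\partial X;\ZZ)=\ZZ/p$, and different values of $p$ give different manifolds.
\end{proof}

\end{document}
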